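\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

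\begin{document}

\title[Concentration in the hydrodynamic limit]{Gaussian concentration in the hydrodynamic limit of the Kawasaki dynamics, up to the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a non-asymptotic Gaussian concentration inequality for the paths of the Kawasaki dynamics around the solution of the hydrodynamic equation. It is uniform in time, holds from every deterministic initial configuration, and has the optimal dependence on the system size. The spins may interact, and the single-site potential may be non-convex with any polynomial growth of order at least two. In one dimension, finite-range interactions of any strength are allowed. For the ferromagnetic lattice $\phi^4$ model in any dimension, the inequality holds if and only if the susceptibility is finite. This strengthens the mean square estimate of Dizdar, Menz, Otto and Wu for non-interacting spins in one dimension. The main tool is a one-block estimate obtained by conditioning on a noisy observation of the chemical potential. It needs neither canonical ensembles nor a local central limit theorem.
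\end{abstract}

\maketitle
\tableofcontents

\section*{Notations and conventions}

\begin{itemize}
\item The constants $c,C>0$ may depend on the model and, in case (i) of Theorem~\ref{t_main}, on an upper bound for $|\zeta_0|_{L^\infty}$. They never depend on $N$, on time or on the initial configuration. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$.
\item $\Lambda=(\Z/N\Z)^d$ and $n=N^d$. On $\R^\Lambda$, $|x|$, $|x|_1$ and $|x|_\infty$ are the unnormalized $\ell^2$, $\ell^1$ and $\ell^\infty$ norms. The mean spin is $\bar x$, and $\Pi x=x-\bar x\one$.
\item A vector $x$ is also viewed as the step function on $\T^d$ equal to $x_i$ on the cube of side $1/N$ centered at $i/N$. Thus $|x|^2=n|x|_{L^2}^2$.
\item $|f|_{H^{-1}}^2=\sum_{k\ne0}|2\pi k|^{-2}|\hat f(k)|^2$.
\item $\Ent(\cdot|\nu)$ is the relative entropy of a law, or of the law of a random variable, with respect to $\nu$.
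\end{itemize}

\section{Introduction and main results}

For independent centered random variables $X_i\in[-1,1]$, Hoeffding's inequality states that
\[
\mathbb P\Big[\Big|\frac1N\sum_{i=1}^NX_i\Big|^2>\frac{2r}N\Big]\le2e^{-r}.
\]
This one bound contains the law of large numbers, the size of the fluctuations and the speed of the large deviations, and it is valid for every $N$. We prove its counterpart for the hydrodynamic limit of the Kawasaki dynamics of real-valued spins.

The hydrodynamic limit itself goes back to Fritz~\cite{Fri} and to Guo, Papanicolaou and Varadhan~\cite{GPV}. Rezakhanlou~\cite{Rez} included finite-range interactions, and Donsker and Varadhan~\cite{DV} found the large deviations. These results are asymptotic. Building on the two-scale approach of~\cite{GORV}, Dizdar, Menz, Otto and Wu~\cite{DMOW18,DMOW24} bounded the mean square error by $N^{-2/3}$ for non-interacting spins in one dimension with a perturbed quadratic potential. The two-scale approach was extended to super-quadratic potentials in~\cite{FM} and to strong interactions in one dimension in~\cite{KMN}. Other quantitative methods appear in~\cite{MM}, in~\cite{JM} for exclusion processes, and in~\cite{AD} for uniformly convex interface models.

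The main results of this article are:
\begin{itemize}
\item Gaussian concentration of the paths around the hydrodynamic limit, under decay of correlations (Theorem~\ref{t_main}).
\item Its validity for all one-dimensional chains (Theorem~\ref{t_1d}).
\item Its exact range of validity for the $\phi^4$ model (Theorem~\ref{t_phi4}).
\end{itemize}
Section~\ref{s_setting} describes the model and Section~\ref{s_results} contains the statements.

\subsection{Setting: The Kawasaki dynamics of interacting spins}\label{s_setting}

Let $J:\Z^d\to\R$ be even, with $J_0=0$ and $J_k=0$ for $|k|>R$, where $R\ge1$ is an integer. Set $\alpha=\sum_k|J_k|$. For $N>2R$ we consider the Hamiltonian
\[
H(x)=\sum_{i\in\Lambda}\psi(x_i)-\frac12\sum_{i,j\in\Lambda}J_{i-j}x_ix_j .
\]
The following assumption is in force throughout.

\begin{assumption}\label{a_pot}
We have $\psi=\psi_c+\delta\psi$ with $\psi_c,\delta\psi\in C^2(\R)$. The functions $\delta\psi$ and $\delta\psi''$, hence also $\delta\psi'$, are bounded. For some $p\ge2$,
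\[
\inf\psi_c''>\alpha\qquad\text{and}\qquad\psi_c''(z)\simeq(1+|z|)^{p-2}.
\]
\end{assumption}

Every polynomial of even degree at least four with positive leading coefficient qualifies, whatever $J$ is. The setting of~\cite{DMOW18,DMOW24} is contained in the case $d=1$, $p=2$, $J=0$.

Let $A$ be $-N^2$ times the nearest-neighbor Laplacian of $\Lambda$. The Kawasaki dynamics is
\[
dX_t=-A\nabla H(X_t)\,dt+\sqrt{2A}\,dW_t ,
\]
and $\mathbb P_x$ is its law when $X_0=x$. It conserves the mean spin. Put
\[
F(\lambda)=\ln\int e^{\lambda\cdot x-H(x)}dx,\qquad
\mathsf p(h)=\lim_{N\to\infty}\frac{F(h\one)}n ,
\]
and let $\varphi$ be the Legendre transform of the pressure $\mathsf p$. We denote by $\zeta_t$ the weak solution of
\begin{equation}\label{e_pde}
\partial_t\zeta=\Delta\varphi'(\zeta)\quad\text{on }\T^d
\end{equation}
with initial datum $\zeta_0$.

For $U\subset\Lambda$, $\tau\in[0,1]$ and $\lambda\in\R^U$, let $\nu^U_{\tau,\lambda}$ be the probability measure on $\R^U$ with density proportional to
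\[
\exp\Big(\lambda\cdot x-\sum_{i\in U}\Big(\psi(x_i)+\frac{\tau\alpha}2x_i^2\Big)+\frac{1-\tau}2\sum_{i,j\in U}J_{i-j}x_ix_j\Big).
\]
The parameter $\tau$ leads from the Gibbs measure to a product measure.

\begin{assumption}[Decay of correlations]\label{a_mix}
Uniformly in $N,U,\tau,\lambda$,
\[
|\cov_{\nu^U_{\tau,\lambda}}(x_i,x_j)|\le Ce^{-c|i-j|}.
\]
\end{assumption}

Under this assumption $\varphi$ is smooth and $\varphi''>0$ (Proposition~\ref{p_gibbs}).

\subsection{Main results of this article}\label{s_results}

Set
\[
\varepsilon_N=N^{-1}\ \ (d=1),\qquad\varepsilon_N=N^{-2}\ln N\ \ (d=2),\qquad\varepsilon_N=N^{-2}\ \ (d\ge3).
\]

\begin{theorem}[Gaussian concentration around the hydrodynamic limit]\label{t_main}
Let Assumption~\ref{a_mix} hold. Suppose that
\begin{enumerate}
\item[(i)] $\zeta_0\in L^\infty(\T^d)$, or
\item[(ii)] $d=1$, $p=2$ and $\zeta_0\in L^2(\T)$.
\end{enumerate}
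Put $\Theta=1+|\zeta_0|_{L^2}^2$. Then for every $x\in\R^\Lambda$ with $\bar x=\int\zeta_0$ and all $T,r\ge0$,
\begin{equation}\label{e_main}
\mathbb P_x\Big[\sup_{T\le t\le T+1}|X_t-\zeta_t|_{H^{-1}}^2>C\Big(|x-\zeta_0|_{H^{-1}}^2+\Theta\varepsilon_N+\frac r{N^d}\Big)\Big]\le e^{-r}.
\end{equation}
In case (ii) the constant $C$ does not depend on $\zeta_0$.
\end{theorem}

\begin{theorem}[Chains and non-interacting spins]\label{t_1d}
Assumption~\ref{a_mix} holds if $d=1$ or if $J=0$.
\end{theorem}

The closest earlier result is the quantitative hydrodynamic limit of~\cite{DMOW18,DMOW24}. If the initial law has entropy at most $C_{\Ent}N$, it gives
\[
\sup_{t\le T}\E|X_t-\zeta_t|_{H^{-1}}^2\lesssim\E|X_0-\zeta_0|_{H^{-1}}^2+N^{-2/3}(T+C_{\Ent}+\Theta).
\]
Integrating~\eqref{e_main} in $r$ and $x$ replaces the last term by $\Theta/N$, without an entropy assumption. The inequality~\eqref{e_main} also controls whole paths, at all scales of deviation up to macroscopic ones, whose probability it bounds by $e^{-cN^d}$.

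\begin{remark}
Neither $\varepsilon_N$ nor $rN^{-d}$ can be reduced. If $\psi(z)=z^2/2$, $J=0$ and $x=\zeta_0=0$, then $X_1$ is Gaussian, and $|X_1|_{H^{-1}}^2$ is comparable to $N^{-d}\sum_{k\in\Lambda\setminus\{0\}}|k|^{-2}G_k^2$ with independent standard Gaussians $G_k$.
\end{remark}

For the ferromagnetic $\phi^4$ model, that is $\psi(z)=g_4z^4+g_2z^2$ with $g_4>0$, $g_2\in\R$ and $J\ge0$, Assumption~\ref{a_mix} is also necessary. Write $\langle\cdot\rangle_U$ for the expectation under the zero-field Gibbs measure with free boundary conditions in a finite set $U\subset\Z^d$. The susceptibility is $\chi=\sup_{U\ni0}\sum_{j\in U}\langle x_0x_j\rangle_U$.

\begin{theorem}[Exact range for the $\phi^4$ model]\label{t_phi4}
Consider the ferromagnetic $\phi^4$ model in any dimension.
\begin{enumerate}
\item[(a)] If $\chi<\infty$, then Assumption~\ref{a_mix} holds. Hence~\eqref{e_main} holds for all bounded $\zeta_0$.
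\item[(b)] If $\chi=\infty$, there is $a_0<\infty$ such that no constant $C$ and no sequence $\varepsilon_N\to0$ make~\eqref{e_main} true for all $N,T,r$ and all constant data $x=\zeta_0\in[-a_0,a_0]$.
\end{enumerate}
\end{theorem}

For the nearest-neighbor coupling $J_k=\beta1_{|k|=1}$ in $d\ge2$, one has $\chi<\infty$ exactly when $\beta<\beta_c$, the threshold for spontaneous magnetization~\cite{ABF,Sim}. Part (b) concerns estimates that are uniform in time. We make no claim about rates on bounded time intervals when $\beta\ge\beta_c$.

We prove Theorem~\ref{t_main} in Section~\ref{s_main}, using ingredients that are verified in Sections~\ref{s_static} and~\ref{s_aux}. Theorems~\ref{t_1d} and~\ref{t_phi4} are proved in Section~\ref{s_range}.

\section{Proof of Theorem~\ref{t_main}}\label{s_main}

We follow a Lyapunov functional with two parts. The first is the $H^{-1}$ distance of the low frequencies, as in~\cite{GORV,DMOW24}. The second is the entropy relative to a local Gibbs measure, as in~\cite{Yau,CY,JM}. It carries a weight that vanishes initially, and the frequency cutoff moves with this weight. We estimate the functional for the dynamics with an arbitrary extra drift. By duality this gives exponential moments, and chaining in time gives~\eqref{e_main}.

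\subsection{Auxiliary results}\label{s_ingredients}

We write $\nu_{\tau,\lambda}=\nu^\Lambda_{\tau,\lambda}$ and $\nu_\lambda=\nu_{0,\lambda}$. The mean and covariance matrix of $\nu_\lambda$ are $m(\lambda)=\nabla F(\lambda)$ and $\Sigma(\lambda)=\Hess F(\lambda)$. With $q=p/(p-1)$, define the convex function
\[
\Upsilon(y)=\int_0^{|y|}\min(r,r^{q-1})\,dr\simeq\min(y^2,|y|^q).
\]

\begin{proposition}[Gibbs measures]\label{p_gibbs}
The following hold uniformly in $N$ and $\lambda$.
\begin{enumerate}
\item[(a)] Under $\nu^U_{\tau,\lambda}$, each spin has mean $O(1+|\lambda|_\infty)$ and bounded centered moments of every order. Joint cumulants of every order decay exponentially in the diameter of the set of sites.
\item[(b)] Let $\mm_N(h)=m_0(h\one)$ and $\mm=\mathsf p'=(\varphi')^{-1}$. Then $|\mm_N-\mm|+|\mm_N'-\mm'|\lesssim e^{-cN}$. All derivatives of $\mm$ are bounded, and $\mm'(h)\gtrsim(1+|h|)^{2-p}$.
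\item[(c)] For every probability measure $f\nu_\lambda$,
\[
\Ent(f\nu_\lambda|\nu_\lambda)\lesssim\int\sum_i\Upsilon(\partial_i\ln f)\,f\,d\nu_\lambda .
\]
\item[(d)] For every $h\in\R^\Lambda$ there is a $C^1$ vector field $V$ with $\int V\,d\nu_\lambda=0$ and
\begin{gather}
h\cdot(x-m(\lambda))=(\Sigma(\lambda)h+V)\cdot(\nabla H-\lambda)-\operatorname{div}V,\label{e_stein}\\
|V|_\infty\lesssim|h|_\infty,\qquad|\partial_kV_i|\lesssim\sum_je^{-c|i-k|-c|k-j|}|h_j|.\label{e_stein_bd}
\end{gather}
\end{enumerate}
\end{proposition}

Since $\Upsilon(y)\le y^2/2$, part (c) contains the logarithmic Sobolev inequality. It therefore yields the Poincar\'e inequality and Talagrand's inequality $W_2^2(\cdot,\nu_\lambda)\lesssim\Ent(\cdot|\nu_\lambda)$, see~\cite{OV}.

Next we define the coarse-graining. The Fourier modes $k\in\Z^d\cap(-N/2,N/2]^d$ diagonalize $A$, with eigenvalues
\[
a_k=4N^2\sum_{l=1}^d\sin^2(\pi k_l/N)\in[16|k|^2,4\pi^2|k|^2].
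\]
Let $A^{-1}$ be the pseudo-inverse and $|x|_{-1}^2=x\cdot A^{-1}x$. Computing the Fourier coefficients of a step function shows that $|x|_{-1}^2\simeq n|x|_{H^{-1}}^2$. Set
\[
M(w)=\min(w^{-d/2},N^{d-1}w^{-1/2}),\qquad\Gamma(\delta)=\int_0^\delta M(w)\,dw .
\]
Then $\Gamma(1)\simeq n\varepsilon_N\gtrsim N^{d-2}$, and
\begin{equation}\label{e_count}
\#\{k\ne0:a_k<1/w\}\lesssim\min(w^{-d/2},n)\le M(w)\qquad(w>0).
\end{equation}

Let $w\in[0,1]$, and let $C_0$ be a large constant to be fixed in Section~\ref{s_static}. If $w\le C_0N^{-2}$, put $P=\id$. Otherwise let $P$ be the orthogonal projection onto the modes $|k|_\infty\le w^{-1/2}$. Put $Q=\id-P$. For $w>0$ we have $wA\lesssim1$ on the range of $P$ and $wA\ge1$ on the range of $Q$. Moreover
\[
\tr P\lesssim M(w),\qquad\tr(QA^{-1})\le\sum_{k\ne0}\min(w,a_k^{-1})\lesssim\Gamma(w).
\]

We call a vector \emph{admissible} if $p=2$, or if its $\ell^\infty$ norm is at most some fixed constant, on which the estimates may depend.

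Let $\lambda$ be admissible and $u=m(\lambda)$. Let $X$ be a random vector in a hyperplane $\{\bar x=\mathrm{const}\}$, with all moments finite and with a density $\rho$ of finite Fisher information on that hyperplane. Define
\begin{gather*}
\xi=\nabla H(X)-\lambda,\qquad s=\nabla\ln\rho(X)+\Pi\xi,\qquad\cI=\E[s\cdot As],\\
\cK=\E[(X-u)\cdot P\xi],\qquad\cE=\E[\ln\rho(X)+H(X)-\lambda\cdot X]+F(\lambda)+C_1 .
\end{gather*}
Note that $\E s=\Pi\E\xi$ and $\E|Qs|^2\le w\cI$. The next statement is the core of the argument. It takes over the role played in~\cite{DMOW18} by the convexity of the coarse-grained Hamiltonian and the logarithmic Sobolev inequality for the conditional measures.

\begin{proposition}[Static estimates]\label{p_static}
The constants $C_0,C_1$ can be chosen so that the following holds. For $w\in(0,1]$ and $\lambda,X$ as above, there is a number $\cR\ge0$ such that
\begin{align}
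c\cR&\le\cK+C(w\cI+M(w)),\label{e_S1}\\
0\le\cE&\lesssim\cR+w\cI,\qquad\E|P(X-u)|^2\lesssim\cR,\label{e_S2}\\
|v\cdot\E P\xi|&\le\eta\cR+C_\eta|v|^2\label{e_S3}
\end{align}
for all admissible $v$ and $\eta\in(0,1]$, and such that for all $h\in\R^\Lambda$
\begin{equation}\label{e_S4}
\big|\E[\Sigma(\lambda)h\cdot\xi-h\cdot(X-u)]\big|\lesssim|h|_\infty(\cR+w\cI)+|h|\sqrt{\cI\,\Gamma(1)/n}.
\end{equation}
Moreover, whenever $\cE<\infty$, even if $\cI=\infty$, we have $\cE\ge0$ and
\begin{equation}\label{e_S5}
\E|Q(X-u)|_{-1}^2\lesssim\Gamma(w)+w\cE .
\end{equation}
\end{proposition}

The last ingredient concerns~\eqref{e_pde}. This equation is uniformly parabolic on the range of $\zeta$. Its solution is smooth for $t>0$ and continuous in $L^2$, and its $L^2$ and $L^\infty$ norms do not increase. Replacing $\zeta_t$ by $\zeta_{t+\epsilon}$ and letting $\epsilon\to0$, \emph{we may assume that $\zeta_0$ is smooth}. Put
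\[
\mu=\varphi'(\zeta),\qquad D(t)=|\nabla\mu_t|_{L^2}^2 .
\]

\begin{proposition}[The macroscopic evolution]\label{p_macro}\leavevmode
\begin{enumerate}
\item[(a)] $D$ is non-increasing and $\int_0^\infty D\lesssim\Theta$. There is a non-decreasing $1$-Lipschitz function $\omega:[0,\infty)\to[0,1]$, vanishing exactly at $0$, with
\[
\omega(|\dot\mu|_{L^\infty}+|\nabla^2\mu|_{L^\infty})\lesssim1,\qquad\int_0^1M(\omega(t))\,dt\lesssim\Theta\Gamma(1).
\]
\item[(b)] Let $t_0\ge0$ and $\omega_0(t)=\min(\omega(t),t-t_0)$. For $t\ge t_0$,
\[
\omega_0(t)D(t)+\int_{t_0}^t\big(\omega_0|\dot\mu|_{L^2}^2+\omega_0^2|\nabla\dot\mu|_{L^2}^2\big)\lesssim\int_{t_0}^tD .
\]
\item[(c)] There are smooth curves $z_t,\lambda_t\in\R^\Lambda$ with $\bar z=\int\zeta_0$ and
\[
|z-\zeta|_{H^{-1}}^2\lesssim\Theta N^{-2},\qquad\omega|\dot\lambda|_\infty\lesssim1,\qquad|\dot\lambda|^2\lesssim n|\dot\mu|_{L^2}^2 .
\]
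The residuals $r_1=A^{-1}\dot z+\Pi\lambda$, $r_2=m(\lambda)-z$ and $r_3=A\lambda+\Sigma(\lambda)\dot\lambda$ satisfy
\[
|r_1|^2+|r_2|^2\lesssim1+N^{d-2}D,\quad
\omega_0^2|r_3|^2\lesssim1+N^{d-2}\big(D+\omega_0^2|\nabla\dot\mu|_{L^2}^2\big).
\]
The vectors $\lambda$, $r_2$ and $\omega_0r_3$ are admissible.
\end{enumerate}
\end{proposition}

We postpone the proofs of these three propositions and deduce the theorem.

\subsection{Stability of the dynamics under an extra drift}

Let $b=b(t,x)$ be bounded and locally Lipschitz in $x$. For $t\ge t_0$ consider
\begin{equation}\label{e_controlled}
dX_t=-A(\nabla H(X_t)-b(t,X_t))\,dt+\sqrt{2A}\,dW_t,
\end{equation}
where $X_{t_0}$ has a smooth compactly supported density on $\{\bar x=\bar z\}$. Put
\[
\Phi_t=|X_t-z_t|_{-1}^2,\qquad\cC(t)=\E[b\cdot Ab],\qquad g=M(\omega)+\Gamma(1)D .
\]
The function $g$ is non-increasing and $\int_0^1g\lesssim\Theta\Gamma(1)$.

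\begin{lemma}\label{l_lyap}
If $t_0=0$, then for all $t\ge0$
\begin{equation}\label{e_long}
\E\Phi_t\le\E\Phi_0+C\Theta\Gamma(1)+C\int_0^t\cC .
\end{equation}
For any $t_0\ge0$ and $t=t_0+\delta$ with $0<\delta\le1$,
\begin{equation}\label{e_short}
\E\Phi_t\le e^{\sqrt\delta}\,\E\Phi_{t_0}+C\Gamma(\delta)+C\int_{t_0}^tg+C\sqrt\delta\int_{t_0}^t\cC .
\end{equation}
\end{lemma}

For the chaining it matters that the first factor in~\eqref{e_short} tends to one as $\delta\to0$.

\begin{proof}
Let $w=\eta\omega_0/L$, with $L\ge1$ large and $\eta\in(0,1]$ small. We use Proposition~\ref{p_static} with $X_t,\lambda_t,w(t)$ and consider
\[
\cL=\tfrac12\E|P(X-z)|_{-1}^2+Lw\cE,\qquad\cL(t_0)=\tfrac12\E\Phi_{t_0}.
\]
The process has all moments, and $\Hess H$ is bounded below. Hence the Fisher information is locally integrable in time, $\cE$ is absolutely continuous, and the usual formula for its derivative holds; see~\cite[Ch.~7]{BKRS} and~\cite[Ch.~10]{AGS}. The projection $P$ changes finitely often and its range shrinks, so the jumps of $\cL$ are negative.

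We collect the errors in
\[
e=M(\omega_0)+|r_1|^2+|r_2|^2+\omega_0^2|r_3|^2+\Gamma(1)\omega_0|\dot\lambda|^2/n .
\]
By Proposition~\ref{p_macro}(c),
\begin{equation}\label{e_err}
e\lesssim M(\omega_0)+\Gamma(1)\big(D+\omega_0|\dot\mu|_{L^2}^2+\omega_0^2|\nabla\dot\mu|_{L^2}^2\big).
\end{equation}
In the next two steps only the constant $C'$ depends on $L$ and $\eta$.

\emph{The distance.} It\^o's formula gives
\[
\frac d{dt}\tfrac12\E|P(X-z)|_{-1}^2=\tr P-1-\E[P(X-z)\cdot(\xi+r_1-b)].
\]
Here $\E[P(X-z)\cdot\xi]=\cK+r_2\cdot\E P\xi$, which we estimate by~\eqref{e_S1} and~\eqref{e_S3}. The term with $r_1$ is at most $(C\sqrt{\cR}+|r_2|)|r_1|$ by~\eqref{e_S2}. Thus
\begin{equation}\label{e_dist}
\frac d{dt}\tfrac12\E|P(X-z)|_{-1}^2\le-c\cR+Cw\cI+C'e+\sqrt{2\cL\cC}.
\end{equation}

\emph{The entropy.} We have
\begin{align*}
\dot\cE&=-\E[s\cdot A(s+\lambda-b)]-\dot\lambda\cdot\E[X-u]\\
&=-\cI+\E[s\cdot Ab]+\E[\Sigma\dot\lambda\cdot\xi-\dot\lambda\cdot(X-u)]-r_3\cdot(\E P\xi+\E Qs).
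\end{align*}
Multiply by $Lw=\eta\omega_0$. The second term then contributes at most $\frac14Lw\cI+\omega_0\cC$. By~\eqref{e_S4} with $h=\eta\omega_0\dot\lambda$, the third contributes at most $C\eta(\cR+w\cI)+\frac14Lw\cI+Ce$. By~\eqref{e_S3} with $v=\omega_0r_3$, the last contributes at most $\eta(\cR+w\cI+Ce)$. Also $L\dot w\cE\le C\eta(\cR+w\cI)$ by~\eqref{e_S2}. Therefore
\begin{equation}\label{e_entr}
\frac d{dt}(Lw\cE)\le-\tfrac L2w\cI+C\eta(\cR+w\cI)+Ce+\omega_0\cC .
\end{equation}

\emph{Conclusion.} Fix $L$ large and $\eta$ small, and add~\eqref{e_dist} and~\eqref{e_entr}. Since $\cL\lesssim\cR+w\cI+|r_2|^2$ by~\eqref{e_S2}, we obtain
\begin{equation}\label{e_gronwall}
\dot\cL\le-c\cL+Ce+\sqrt{2\cL\cC}+\omega_0\cC .
\end{equation}
We take $L$ larger than the constant in~\eqref{e_S5}. Then, by Proposition~\ref{p_macro}(b),(c),
\[
\tfrac12\E\Phi_t\le\cL(t)+C\Gamma(w)+w|r_2|^2\le\cL(t)+C\Gamma(\omega_0(t))+C\Gamma(1)\int_{t_0}^tD .
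\]

For~\eqref{e_long}, use $\sqrt{2\cL\cC}\le\frac c2\cL+C\cC$ and integrate~\eqref{e_gronwall}. The term $M(\omega_0)=M(\omega)$ of~\eqref{e_err} is non-increasing and is integrated against $e^{-c(t-\cdot)/2}$, so it contributes at most $C\Theta\Gamma(1)$. The other terms contribute at most $C\Gamma(1)\int_0^\infty D$ by Proposition~\ref{p_macro}(b).

For~\eqref{e_short}, use instead $\sqrt{2\cL\cC}\le\delta^{-1/2}\cL+\delta^{1/2}\cC$, together with $\omega_0\le\delta$ and $M(\omega_0(t))\le M(\omega(t))+M(t-t_0)$.
\end{proof}

\subsection{From stability to concentration}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Fix $t_0<t$ and a test function $f\ge0$. For the original dynamics let $\mathsf g(t',y)=\E[e^{f(X_t)}\mid X_{t'}=y]$. Its flow is Lipschitz in the initial condition because $\Hess H$ is bounded below, so $b=2\nabla\ln\mathsf g$ is bounded. It\^o's formula along~\eqref{e_controlled} gives
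\[
\E\ln\mathsf g(t_0,X_{t_0})=\E f(X_t)-\frac14\int_{t_0}^t\cC .
\]
Take $f\le c|\cdot-z_t|_{-1}^2$ and insert~\eqref{e_long}, or take $f\le c\delta^{-1/2}|\cdot-z_t|_{-1}^2$ and insert~\eqref{e_short}. For small $c$ the integral of $\cC$ has a non-positive coefficient. Let the law of $X_{t_0}$ tend to a point mass, and then let $f$ increase to its upper bound. By Markov's inequality, the \emph{original} dynamics satisfies each of the estimates
\begin{align}
\Phi_t&\le\Phi_0+C\Theta\Gamma(1)+Cy,\label{e_tail1}\\
\Phi_{t_0+\delta}&\le e^{\sqrt\delta}\Phi_{t_0}+C\Gamma(\delta)+C\int_{t_0}^{t_0+\delta}g+C\sqrt\delta\,y\label{e_tail2}
\end{align}
outside an event of probability at most $e^{-y}$.

Let $\delta_0=1$ if $d=1$ and $\delta_0=N^{-2}$ if $d\ge2$. Put $\delta_j=2^{-j}\delta_0$ and $y_j=r+j+1+\ln(1/\delta_j)$. Then
\[
\ln(1/\delta_0)\lesssim\Gamma(1),\qquad\Gamma(\delta_j)=2^{-j/2}\Gamma(\delta_0),\qquad\sum_j\sqrt{\delta_j}\,y_j\lesssim1+r .
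\]
Consider the grids $(T+\delta_j\Z)\cap[T,T+1)$. Apply~\eqref{e_tail1} with $y=y_0$ on the grid $j=0$. For $j\ge1$, apply~\eqref{e_tail2} with $\delta=\delta_j$ and $y=y_j$ at every point $t_0$ of the $j$-th grid. The exceptional events have total probability at most $\sum_{j\ge0}e^{-r-j-1}\le e^{-r}$.

Every grid point is reached from the coarsest grid by forward steps over disjoint intervals, with at most one step of each length $\delta_j$. Since $\prod_je^{\sqrt{\delta_j}}\lesssim1$ and the paths are continuous, we get
\[
\sup_{T\le t\le T+1}\Phi_t\lesssim\Phi_0+\Theta\Gamma(1)+r
\]
with probability at least $1-e^{-r}$. Divide by $n$ and use $|z-\zeta|_{H^{-1}}^2\lesssim\Theta N^{-2}$.
\end{proof}

\section{Proof of Proposition~\ref{p_static}}\label{s_static}

We show that a law with small Dirichlet form is close to a mixture of Gibbs measures with slowly varying fields. The decomposition is in the spirit of the results of Eldan~\cite{Eld} and Austin~\cite{Aus} on measures with a gradient of low complexity. Conditioning on a Gaussian observation was used for a related purpose in~\cite{EM}. Here the observed quantity is the coarse-grained chemical potential $P\xi$.

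Write $M=M(w)\ge1$ and $\epsilon=\tr P/n$. Let $G,G'$ be standard Gaussian vectors in the range of $P$, independent of each other and of $X$. By translation invariance their coordinates have variance $\epsilon$. Put
\[
X'=X+G,\qquad\sigma=P\xi+G',
\]
and let $\rho_\sigma$ be the law of $X'$ given $\sigma$. It has a density on $\R^\Lambda$, because the range of $P$ contains the constants. Define the non-negative quantities
\begin{gather*}
\cD=\E\Ent(\rho_\sigma|\nu_{\lambda+\sigma}),\qquad\cS=\E\Ent(\rho_\sigma|\nu_\lambda),\\
\cB=\E[F(\lambda+\sigma)-F(\lambda)-\sigma\cdot u],\qquad\cR=\cS+\cB+M .
\end{gather*}
By convexity $\Ent(X'|\nu_\lambda)\le\cS$.

To account for the growth of $\psi''$, let $\phi_\epsilon=\epsilon$ if $p=2$. If $p>2$, let
\[
\phi_\epsilon(y)=\min\big(\epsilon(1+|y|)^{2p},\sqrt\epsilon(1+|y|)^p\big).
\]
Set $\cM=\sum_i\E\phi_\epsilon(X_i)\ge\tr P$.

\begin{lemma}[One-block estimate]\label{l_block}
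$\cD\lesssim w\cI+\cM$, with a constant independent of $C_0$.
\end{lemma}

\begin{proof}
The triple $(X,G,\sigma)$ has density $\rho(x)\gamma(g)\gamma(\sigma-P(\nabla H(x)-\lambda))$, where $\gamma$ is the Gaussian density. To move $X'$ by a vector $v$ at fixed $\sigma$, we move $x$ by $Qv$ and $g$ by $Pv$. Integration by parts therefore gives
\[
\nabla\ln\rho_\sigma(X')=\E\big[Q\nabla\ln\rho(X)+Q\Hess H(X)G'-G\bigm|X',\sigma\big].
\]
On the other hand, $\nabla H(X')-\lambda-\sigma=\nabla H(X')-\nabla H(X)+Q\xi-G'$. Adding the two identities shows that $\nabla\ln(d\rho_\sigma/d\nu_{\lambda+\sigma})(X')$ is the conditional expectation of
\[
Qs+Q\Hess H(X)G'+\big(\nabla H(X+G)-\nabla H(X)\big)-G-G' .
\]
By Proposition~\ref{p_gibbs}(c) and Jensen's inequality, it suffices to bound $\E\sum_i\Upsilon(v_i)$ for each of these summands $v$.

For $Qs$ the bound is $w\cI$. For $G$, $G'$ and the terms coming from $J$ it is $C\tr P$. The operator $Q$ is bounded on $\ell^2$ and on $\ell^q$, uniformly in $N$ and $w$: this is M.~Riesz's theorem on partial Fourier sums for $\Z/N\Z$, applied in each coordinate. Splitting a vector into its entries of modulus below and above $1$, we get $\sum_i\Upsilon((Qv)_i)\lesssim\sum_i\Upsilon(v_i)$.

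It remains to treat $\psi''(X_i)G_i'$ and $\psi'(X_i+G_i)-\psi'(X_i)$. Given $X$, each has second moment at most $C\epsilon(1+|X_i|)^{2p-4}$. Since $1<q\le2$ and $(p-2)q\le p$, the conditional mean of $\Upsilon$ is at most $C\phi_\epsilon(X_i)$.
\end{proof}

\begin{lemma}\label{l_tail}
For every $\epsilon\in(0,1]$ and every symmetric random vector $\tilde G$ independent of $X$,
\[
\sum_i\E\phi_\epsilon(X_i)\lesssim\epsilon n+\sqrt\epsilon\,\Ent(X+\tilde G|\nu_\lambda).
\]
\end{lemma}

\begin{proof}
We may assume $p>2$. By symmetry, $\E\phi_\epsilon(X_i)\le2\E\phi_\epsilon(X_i+\tilde G_i)$. Let $f=c\epsilon^{-1/2}\sum_i\phi_\epsilon(x_i)$, and let $\tilde\nu$ be the probability measure proportional to $e^f\nu_\lambda$. The entropy inequality and Jensen's inequality give
\[
\E f(X+\tilde G)-\Ent(X+\tilde G|\nu_\lambda)\le\ln\int e^fd\nu_\lambda\le\int f\,d\tilde\nu\le c\sqrt\epsilon\sum_i\int(1+|x_i|)^{2p}d\tilde\nu .
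\]
We have $|\partial_if|\le2pc(1+|x_i|)^{p-1}$, and $\lambda$ is bounded. For small $c$, integration by parts against $x_i|x_i|^p$ yields
\[
\sum_i\int|x_i|^{2p}d\tilde\nu\lesssim n+\sum_i\int|x_i|^{p+2}d\tilde\nu .
\]
As $p+2<2p$, the left side is $O(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_static}]
\emph{Proof of~\eqref{e_S1}.} The logarithm of $d\nu_{\lambda+\sigma}/d\nu_\lambda$ is $\sigma\cdot x-F(\lambda+\sigma)+F(\lambda)$. Hence
\[
\cS+\cB=\cD+\E[\sigma\cdot(X'-u)]=\cD+\cK\le\cK+C(w\cI+\cM)<\infty .
\]
Lemma~\ref{l_tail} gives
\begin{equation}\label{e_M}
\cM\lesssim\tr P+\sqrt\epsilon\,\cS .
\end{equation}
If $w>C_0N^{-2}$, then $\epsilon\le3^dC_0^{-d/2}$. We fix $C_0$ so large that the term $\sqrt\epsilon\,\cS$ is absorbed. If $w\le C_0N^{-2}$, then $P=\id$ and $n\lesssim M$. In that case $\cM=n$ for $p=2$. For $p>2$ we have $\cM\le C\cK+Cn$, because
\[
(x-u)\cdot(\nabla H(x)-\lambda)\ge c\sum_i|x_i|^p-Cn .
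\]
In each case~\eqref{e_S1} follows.

\emph{Proof of~\eqref{e_S5}.} Let $\tilde X=X+n^{-1/2}G_0\one$ with an independent standard Gaussian $G_0$, and let $\tilde\cE=\Ent(\tilde X|\nu_\lambda)$. Taylor's formula, H\"older's inequality and Lemma~\ref{l_tail} with $\epsilon=1$ give
\[
\tilde\cE\le\cE-C_1+\frac Cn\sum_i\E(1+|X_i|)^{p-2}\le\cE-C_1+C(1+\tilde\cE)^{1-2/p}.
\]
For $C_1$ large this implies $0\le\tilde\cE\le2\cE$. By Talagrand's inequality there is $Z\sim\nu_\lambda$ with $\E|\tilde X-Z|^2\lesssim\cE$. Since $Q\tilde X=QX$ and $\E|Q(Z-u)|_{-1}^2\le\|\Sigma\|\tr(QA^{-1})$, we get~\eqref{e_S5}.

\emph{Proof of~\eqref{e_S2}.} Apply Talagrand's inequality conditionally on $\sigma$. This gives a new vector $Z\sim\nu_\lambda$, independent of $\sigma$, with $\E|X'-Z|^2\lesssim\cS$. Hence
\begin{equation}\label{e_couple}
\E|X-Z|^2\lesssim\cR,
\end{equation}
and so $\E|P(X-u)|^2\lesssim\cR$.

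Let $\mathsf h$ denote differential entropy. The lower bound on $\Hess H$ gives $\E[H(X')-H(X)]\ge-CM$, so
\[
\cE\le\cS+CM+\mathsf h(X')-\mathsf h(X).
\]
Let $(e_k)$ be a real orthonormal eigenbasis of $A$ in the range of $P\Pi$, and put $I_k=\E(e_k\cdot\nabla\ln\rho(X))^2$. Expanding the square and integrating by parts,
\[
I_k\le\E(e_k\cdot s)^2+2\E[e_k\cdot\Hess H(X)e_k].
\]
We add the components of $G$ one at a time. Convolution does not increase $I_k$. Once variance $y$ has been added in the direction $e_k$, the Fisher information in this direction is also at most $1/y$. By de Bruijn's identity the $k$-th step raises $\mathsf h$ by at most
\[
\frac12\int_0^1\min(I_k,1/y)\,dy\le\theta_kI_k+\ln\frac1{\theta_k},\qquad\theta_k:=cwa_k\le1 .
\]
The constant direction, added last, contributes a constant. Since $\sum_ke_k(i)^2\le\epsilon$, we have $\sum_k\theta_kI_k\lesssim w\cI+\cM$. By~\eqref{e_count},
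\[
\sum_k\ln\frac1{\theta_k}=\int_0^1\#\{k:\theta_k<y\}\frac{dy}y\lesssim M\int_0^1\frac{dy}{\sqrt y}.
\]
Together with~\eqref{e_M} this proves $\cE\lesssim\cR+w\cI$.

\emph{Proof of~\eqref{e_S3}.} Translate the integral defining $F(\lambda+\sigma)$ by $v$ and use Jensen's inequality under $\nu_\lambda$. Since $\int\nabla H\,d\nu_\lambda=\lambda$,
\[
F(\lambda+\sigma)-F(\lambda)\ge\sigma\cdot(u+v)-\int\big(H(x+v)-H(x)-v\cdot\nabla H(x)\big)d\nu_\lambda .
\]
For admissible $v$ the last integral is at most $C|v|^2$. So for every admissible function $v$ of $\sigma$,
\begin{equation}\label{e_dual}
|\E[v\cdot\sigma]|\le\cB+C\,\E|v|^2 .
\end{equation}
Applying this to $v/\eta$ gives~\eqref{e_S3}, because $\E\sigma=\E P\xi$.

\emph{Proof of~\eqref{e_S4}.} By homogeneity we may assume $|h|_\infty=1$. Take $V$ from Proposition~\ref{p_gibbs}(d). The field $QV$ is tangent to the hyperplane, so we can integrate its divergence by parts. Then~\eqref{e_stein} gives
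\[
\E[h\cdot(X-u)-\Sigma h\cdot\xi]=\E[V(X)\cdot\sigma]-\E\tr(P\,DV(X))+\E[QV(X)\cdot s].
\]
By~\eqref{e_stein_bd} and Schur's test, $\|DV\|\lesssim1$. Hence the second term is $O(M)$. Since $\E[V(Z)|\sigma]=0$, the vector $v=\E[V(X)|\sigma]$ satisfies $\E|v|^2\lesssim\cR$ by~\eqref{e_couple}. It is admissible, so the first term is $O(\cR)$ by~\eqref{e_dual}.

For the third term, Poincar\'e's inequality, translation invariance of $QA^{-1}$ and~\eqref{e_stein_bd} give
\[
\E|QV(Z)|_{-1}^2\lesssim\E\sum_k|Q\partial_kV(Z)|_{-1}^2\le\frac{\tr(QA^{-1})}n\,\E\sum_k|\partial_kV(Z)|_1^2\lesssim\frac{\Gamma(1)}n|h|^2 .
\]
With~\eqref{e_couple}, the third term is therefore at most $C\sqrt{\cI}\,(w\cR+\Gamma(1)|h|^2/n)^{1/2}$ in absolute value. This proves~\eqref{e_S4}.
\end{proof}

\section{Proofs of the remaining auxiliary results of Section~\ref{s_ingredients}}\label{s_aux}

\subsection{Proof of Proposition~\ref{p_gibbs}}

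\begin{proof}[Proof of (a)]
Let $a=\inf\psi_c''>\alpha$. Let $x^*$ be the minimizer of the convex part of the Hamiltonian of $\nu^U_{\tau,\lambda}$, obtained by dropping $\delta\psi$. The Euler--Lagrange equation at a site where $|x_i^*|$ is largest shows $|x^*|_\infty\lesssim1+|\lambda|_\infty$.

For even $l$, let $K$ be the largest $L^l$ norm of the variables $x_i-x_i^*$. Integrating by parts against $(x_i-x_i^*)^{l-1}$ at a maximizing site gives
\[
(a-\alpha)K^l\le CK^{l-1}+(l-1)K^{l-2}.
\]
Hence
\begin{equation}\label{e_mom}
\int|x_i-x_i^*|^l\,d\nu^U_{\tau,\lambda}\le C_l .
\end{equation}
So far we have used only that the absolute row sums of the couplings are at most $\alpha$. Assumption~\ref{a_mix} was not needed.

The cumulant of $x_{i_1},\dots,x_{i_l}$ equals $\partial_{\lambda_{i_3}}\cdots\partial_{\lambda_{i_l}}\cov(x_{i_1},x_{i_2})$, where we may take $|i_1-i_2|$ to be the diameter. All cumulants are bounded by~\eqref{e_mom}. Their decay follows from Assumption~\ref{a_mix} by repeated use of Landau's inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$.
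\end{proof}

\begin{proof}[Proof of (b)]
For $\lambda=h\one$ on the full torus, $x^*$ is a constant $x^*(h)$ independent of $N$. Let $N$ be large and let $U$ be the box of radius $N/4$ around the origin. On any torus of side $N'\ge N$, condition on the spins outside $U$. They act as a field near the boundary of $U$. By Assumption~\ref{a_mix} and~\eqref{e_mom}, replacing them by $x^*(h)$ changes the mean of $x_0$ by $O(e^{-cN})$. The result does not depend on $N'$, so $|\mm_N-\mm_{N'}|\lesssim e^{-cN}$.

By (a), the derivatives of $\mm_N$ of each order are bounded uniformly. Landau's inequality then gives the rate for $\mm_N'$. The limit $\mm$ is onto, as $|\mm(h)-x^*(h)|\lesssim1$. Finally, under $\nu_{h\one}$ the variable $\one\cdot\nabla H$ has covariance $n$ with $\one\cdot x$, and its variance is $\int\one\cdot\Hess H\one\,d\nu_{h\one}\lesssim n(1+|h|)^{p-2}$. The Cauchy--Schwarz inequality gives the lower bound on $\mm'$.
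\end{proof}

For (c) and (d) we write $\nu_\lambda$ as a mixture of product measures by stochastic localization. This decomposition, and the argument for (c), come from~\cite{BB,BD,CE}. Let $B=\alpha\id+(J_{i-j})_{i,j}\ge0$. For $x\sim\nu_\lambda$ and an independent Brownian motion $W$, put
\begin{equation}\label{e_loc}
Y_\tau=\lambda+\tau Bx+B^{1/2}W_\tau,\qquad0\le\tau\le1 .
\end{equation}
By Bayes' formula, the law of $x$ given $(Y_{\tau'})_{\tau'\le\tau}$ is $\nu_{\tau,Y_\tau}$. Let $m_\tau(y)$ and $\Sigma_\tau(y)$ be the mean and covariance of $\nu_{\tau,y}$. In terms of the innovation Brownian motion $\tilde W$,
\begin{equation}\label{e_innov}
dY_\tau=Bm_\tau(Y_\tau)\,d\tau+B^{1/2}d\tilde W_\tau,\qquad\nu_\lambda=\E\,\nu_{1,Y_1}.
\end{equation}
The factors of the product measure $\nu_{1,Y_1}$ have potentials
\[
\Psi(z)=\psi(z)+\tfrac\alpha2z^2-yz,\qquad y\in\R .
\]
We write $\Psi_c=\Psi-\delta\psi$.

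\begin{proof}[Proof of (c)]
We have
\[
\Psi_c(z+v)-\Psi_c(z)-\Psi_c'(z)v\ge\mathsf c(v):=c(v^2+|v|^p).
\]
By~\cite{CGH}, such a bound implies the inequality in (c) for the measure proportional to $e^{-\Psi_c}$, with the Legendre transform $\mathsf c^*\lesssim\Upsilon$ in place of $\Upsilon$. The Holley--Stroock argument and tensorization extend it to $\nu_{1,Y_1}$.

It remains to compare entropies. Abbreviate $\nu_\tau=\nu_{\tau,Y_\tau}$ and put $E_\tau=\nu_\tau(f\ln f)-\nu_\tau(f)\ln\nu_\tau(f)$. By It\^o's formula,
\[
\frac d{d\tau}\E E_\tau=-\frac12\E\frac{|B^{1/2}\cov_{\nu_\tau}(f,x)|^2}{\nu_\tau(f)} .
\]
Since $\|\Sigma_\tau(y)\|\lesssim1$ for all $y$, linear functions are uniformly sub-Gaussian under $\nu_\tau$. The entropy inequality then gives $|\cov_{\nu_\tau}(f,x)|^2\lesssim\nu_\tau(f)E_\tau$. Hence $E_0\lesssim\E E_1$, and (c) follows from~\eqref{e_innov}.
\end{proof}

\begin{proof}[Proof of (d)]
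\emph{Step 1: one spin.} Let $\mathsf m=\mathsf m(y)$ be the mean of the measure proportional to $e^{-\Psi}$. Its Stein kernel
\[
\mathsf T(y,z)=\int_z^\infty(z'-\mathsf m)e^{\Psi(z)-\Psi(z')}dz'
\]
satisfies $\cov(f,z)=\E[\mathsf Tf']$. We claim that $\mathsf T$, $\partial_z\mathsf T$ and $\partial_y\mathsf T$ are bounded.

Let $z^*$ minimize $\Psi_c$. We treat $z\ge z^*$; the other case is symmetric. Put $\kappa=(1+|z|+|z^*|)^{p-2}$. For $z'\ge z$ we have $\Psi_c'(z')\gtrsim\kappa(z'-z^*)$. Therefore
\[
\int_z^\infty(z'-z^*)e^{\Psi(z)-\Psi(z')}dz'\lesssim\frac1\kappa,\quad
\int_z^\infty e^{\Psi(z)-\Psi(z')}dz'\lesssim\frac1{\sqrt\kappa+\kappa(z-z^*)} .
\]
The identity $\E[(z-z^*)\Psi'(z)]=1$ gives $|\mathsf m-z^*|\lesssim(1+|z^*|)^{1-p/2}$. Distinguishing $z-z^*\le1$ from $z-z^*>1$, we find $|\mathsf T|\lesssim1/\kappa$. In particular $\Psi''\mathsf T$ is bounded.

Now differentiate $\Psi'\mathsf T-\partial_z\mathsf T=z-\mathsf m$. Both $v=\partial_z\mathsf T$ and $v=\partial_y\mathsf T$ solve $\Psi'v-\partial_zv=f$ with a bounded $f$, namely $1-\Psi''\mathsf T$ and $\mathsf T-\mathsf m'(y)$. Moreover $ve^{-\Psi}$ vanishes at $\pm\infty$. The second integral bound thus gives $|v|\lesssim1$.

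\emph{Step 2: the lattice.} Differentiate~\eqref{e_innov} with respect to $Y_0=\lambda$ in the direction $h$. The derivative $h_\tau$ of $Y_\tau$ solves
\[
\frac d{d\tau}h_\tau=B\Sigma_\tau(Y_\tau)h_\tau,\qquad h_0=h .
\]
For a test function $f$ we obtain
\[
\cov_{\nu_\lambda}(f,h\cdot x)=\E\cov_{\nu_{1,Y_1}}(f,h_1\cdot x)=\int\tilde V\cdot\nabla f\,d\nu_\lambda ,
\]
where $\tilde V_i(x)=\E[\mathsf T(Y_{1,i},x_i)\,h_{1,i}]$. The last expectation is over $W$ in~\eqref{e_loc}, at fixed $x$. Linear $f$ give $\int\tilde Vd\nu_\lambda=\Sigma h$. So $V=\tilde V-\Sigma h$ is centered and satisfies~\eqref{e_stein}.

For small $c$, the matrices $B\Sigma_\tau$ are bounded in the submultiplicative norm $\sup_i\sum_je^{c|i-j|}|T_{ij}|$. Hence the propagator $S_{\tau',\tau}$ of the equation for $h_\tau$ has entries $O(e^{-c|i-j|})$. This gives the bound on $|V|_\infty$. By~\eqref{e_loc} and Duhamel's formula,
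\[
\partial_{x_k}h_1=\int_0^1S_{1,\tau}B\,\partial_{x_k}[\Sigma_\tau(Y_\tau)]\,S_{\tau,0}h\,d\tau .
\]
The $(i,j)$ entry of $\partial_{x_k}[\Sigma_\tau(Y_\tau)]$ is $O(e^{-c|i-k|-c|k-j|})$, by the decay of third cumulants and the finite range of $B$. The derivative of $\mathsf T(Y_{1,i},x_i)$ in $x_k$ is bounded, and it vanishes for $|i-k|>R$. This proves~\eqref{e_stein_bd}.
\end{proof}

\subsection{Proof of Proposition~\ref{p_macro}}

The function $\mu$ solves $\mm'(\mu)\dot\mu=\Delta\mu$. In both cases of Theorem~\ref{t_main} we have $\mm'(\mu)\simeq1$ and $|\mm''|\lesssim1$.

\begin{proof}[Proof of (a) and (b)]
Integration by parts gives
\begin{gather}
\frac d{dt}\frac12|\zeta|_{L^2}^2=-\int\mm'(\mu)|\nabla\mu|^2,\qquad\dot D=-2\int\mm'(\mu)\dot\mu^2,\label{e_en1}\\
\frac d{dt}\frac12\int\mm'(\mu)\dot\mu^2=-|\nabla\dot\mu|_{L^2}^2-\frac12\int\mm''(\mu)\dot\mu^3 .\label{e_en2}
\end{gather}
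The claims on $D$ follow from~\eqref{e_en1}.

Suppose that $\mu$ has oscillation $O(1)$ on a cylinder $(t-\ell^2,t]\times B_\ell(\theta)$. The Krylov--Safonov estimate makes the coefficient $1/\mm'(\mu)$ H\"older continuous at scale $\ell$. The interior Schauder estimate then gives $\ell^2(|\dot\mu|+|\nabla^2\mu|)\lesssim1$ at $(t,\theta)$; see~\cite{Lie}. In case (i) we can therefore take $\omega(t)=\min(t,1)$.

In case (ii) let $\ell(t)^{-1}=2+(2/t)^{1/2}+D(t/2)$. In a cylinder of radius $\ell=\ell(t)$, the spatial oscillation of $\mu$ is at most $C(\ell D(t/2))^{1/2}\le C$. The oscillation in time of its spatial average obeys the same bound, since $\int_{t/2}^t|\dot\mu|_{L^2}^2\lesssim D(t/2)$. Put
\[
\omega(t)=\inf_{t'>0}\big(\ell(t')^2+(t-t')_+\big).
\]
This function is non-decreasing and $1$-Lipschitz, and $\ell(t/2)^2\le\omega(t)\le\ell(t)^2$. Thus $\int_0^1\omega^{-1/2}\lesssim1+\int_0^\infty D\lesssim\Theta$.

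For (b), multiply the formula for $\dot D$ by $\omega_0$ and integrate. This bounds the first two terms. Then multiply~\eqref{e_en2} by $\omega_0^2$, integrate, and use $\omega_0|\dot\mu|_{L^\infty}\lesssim1$.
\end{proof}

\begin{proof}[Proof of (c)]
Fix a real even Schwartz function $\vartheta$ of integral one whose Fourier transform is supported in $(-\frac12,\frac12)^d$. Define
\[
(\mathsf Df)_i=\int_{\R^d}\vartheta(y)f\Big(\frac{i+y}N\Big)dy,\qquad z=\mathsf D\zeta,\qquad\lambda=\mathsf D\mu .
\]
The operator $\mathsf D$ multiplies the $k$-th Fourier coefficient by $\hat\vartheta(k/N)$, without aliasing. It preserves the mean and is bounded on $L^\infty$ and $L^2$. By Parseval's identity,
\[
|\mathsf Df-f|_{H^{-1}}\lesssim N^{-1}|f|_{L^2},\qquad|\mathsf Df-f|_{L^2}\lesssim N^{-1}|\nabla f|_{L^2},
\]
and a lattice shift by $j$ changes $\mathsf Df$ by at most $C|j|N^{-1}|\nabla f|_{L^2}$ in $L^2$. Also $|A\mathsf Df|_\infty\lesssim|\nabla^2f|_{L^\infty}$. This proves all claims except the bounds on $|r_1|$, $|r_2|$ and $|r_3|$.

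Since $a_k-4\pi^2|k|^2=O(|k|^3/N)$,
\[
|r_1|_{L^2}\lesssim N^{-1}\sqrt D,\qquad|A\lambda+\dot z|_{L^2}\lesssim N^{-1}|\nabla\dot\zeta|_{L^2}.
\]
Proposition~\ref{p_gibbs}(a),(b) gives
\[
|m_i(\lambda)-\mm(\lambda_i)|+\Big|\sum_j\Sigma_{ij}(\lambda)-\mm'(\lambda_i)\Big|\lesssim e^{-cN}+\sum_je^{-c|i-j|}|\lambda_j-\lambda_i| .
\]
The right side has $L^2$ norm at most $C(e^{-cN}+N^{-1}\sqrt D)$. Both $\mm(\lambda)$ and $z$ are within $CN^{-1}\sqrt D$ of $\zeta$ in $L^2$. This bounds $r_2$.

Finally, write $(\Sigma\dot\lambda)_i=\sum_j\Sigma_{ij}(\dot\lambda_j-\dot\lambda_i)+\dot\lambda_i\sum_j\Sigma_{ij}$, and compare both $\Sigma\dot\lambda$ and $\dot z$ with $\dot\zeta=\mm'(\mu)\dot\mu$. Together with the bound on $A\lambda+\dot z$, we obtain
\[
|r_3|_{L^2}\lesssim N^{-1}|\nabla\dot\mu|_{L^2}+|\dot\mu|_{L^\infty}\big(N^{-1}\sqrt D+e^{-cN}\big).
\]
Square, multiply by $n\omega_0^2$ and use (a).
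\end{proof}

\section{Proofs of Theorem~\ref{t_1d} and Theorem~\ref{t_phi4}}\label{s_range}

Decay of correlations for chains is known in closely related settings, see~\cite{KMN} and the references there. We include a short proof with the uniformity that we need.

\begin{proof}[Proof of Theorem~\ref{t_1d}]
For $J=0$ the claim follows from~\eqref{e_mom}. Let $d=1$ and $i\in U$. Put $U_0=\{i\}$ and $U_k=\{j\in U:(k-1)R<|j-i|\le kR\}$. With $x^*$ as in~\eqref{e_mom}, the vectors $Z_k=(x_j-x_j^*)_{j\in U_k}$, padded with zeros, form a Markov chain in $\R^{2R}$. Denote its kernels by $\pi_k$.

Condition on $Z_0,\dots,Z_k$. By the Euler--Lagrange equation at a site of largest displacement, the minimizer of the convex part on the remaining sites differs from $x^*$ by at most $(\alpha/a)|Z_k|_\infty$. So~\eqref{e_mom} gives the drift condition
\[
\int|z'|_\infty\,\pi_k(z,dz')\le\frac\alpha a|z|_\infty+C,\qquad\frac\alpha a<1 .
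\]
Moreover $\pi_k(z,dz')$ is proportional to $e^{z\cdot J'z'}\pi_k(0,dz')$ for a bounded matrix $J'$. For $z$ in a fixed ball, all these measures give mass at least $1/2$ to a larger fixed ball $\mathsf B$. Hence $\pi_k(z,\cdot)\ge c\,\pi_k(0,\cdot\,|\mathsf B)$ for such $z$.

By~\cite[Theorem~1.3]{HM}, a kernel satisfying such drift and minorization conditions contracts the distance $\int(1+c|z|_\infty)\,d|\pi-\pi'|$ between probability measures by a factor $\gamma<1$. The numbers $c,\gamma$ depend only on the constants in the two conditions, so they are the same for all $k$. For $j\in U_k$ this yields $|\E[x_j|x_i]-\E x_j|\lesssim\gamma^k(1+|Z_0|_\infty)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_phi4}(a)]
By the Ding--Song--Sun inequality, in the form given for $\phi^4$ models in~\cite[Section~2]{BD}, a covariance in an arbitrary external field lies between $0$ and its value in zero field. By Griffiths' inequality, the latter increases when $\tau$ decreases or $U$ grows. Hence
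\[
0\le\cov_{\nu^U_{\tau,\lambda}}(x_i,x_j)\le\nu_0(x_ix_j).
\]
Let $S$ be a box around the origin, let $N$ be large, and let $j\notin S$. The Simon--Lieb inequality for $\phi^4$ models~\cite{Sim,BFS} states that
\[
\nu_0(x_0x_j)\le\sum_{k\in S,\ l\notin S}\langle x_0x_k\rangle_S\,J_{k-l}\,\nu_0(x_lx_j).
\]
As $\chi<\infty$, the function $k\mapsto\sup_S\langle x_0x_k\rangle_S$ is summable. So we can fix $S$ with $\sum_{k\in S,l\notin S}\langle x_0x_k\rangle_SJ_{k-l}\le\frac12$. Iteration and~\eqref{e_mom} give exponential decay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_phi4}(b)]
By~\eqref{e_mom} and the bound on $x^*$, there is $a_0$ such that $\nu_\lambda(|\bar x|\le a_0)\ge\frac12$ whenever $|\lambda|_\infty\le1$. Suppose that~\eqref{e_main} holds with some $C$ and some $\varepsilon_N\to0$ for all constant data $\zeta_0=y\in[-a_0,a_0]$. We show that $\chi<\infty$.

For fixed $N$, the law of $X_T$ converges to $\nu_0(\cdot\,|\bar x=y)$ as $T\to\infty$. Therefore
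\[
\int\exp\big(cn|x-y|_{H^{-1}}^2\big)\,\nu_0(dx\,|\,\bar x=y)\le e^{o(n)},
\]
uniformly in $|y|\le a_0$. Take $\lambda_i=h\cos(2\pi i_1/N)$ with $0<h\le1$. Then $\lambda\cdot x\lesssim nh|x-\bar x|_{H^{-1}}$, and Young's inequality gives
\[
\tfrac12e^{F(\lambda)-F(0)}\le\int_{\{|\bar x|\le a_0\}}e^{\lambda\cdot x}d\nu_0\le e^{Cnh^2+o(n)} .
\]

Cut the torus into boxes of side $\ell$ and freeze the field in each box. By~\eqref{e_mom}, this changes $F(\lambda)/n$ by $O(1/\ell+\ell/N)$. Hence $F(\lambda)/n\to\int_0^1\mathsf p(h\cos2\pi\theta)\,d\theta$. Since $\mathsf p$ is even and convex, we conclude that $\mathsf p(h)-\mathsf p(0)\le Ch^2$ for $0\le h\le\frac12$.

Fix a finite set $U\ni0$. By Griffiths' inequality, the magnetization on a large torus in a field $h\ge0$ is at least the mean of $x_0$ in $U$ with free boundary conditions and the same field. Integrating in $h$,
\[
\mathsf p(h)-\mathsf p(0)\ge\frac{h^2}2\sum_{j\in U}\langle x_0x_j\rangle_U+o(h^2)\qquad(h\downarrow0).
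\]
Thus $\chi\le2C$.
\end{proof}

\end{document}
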